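\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title[The insulated problem for elliptic systems]{Optimal gradient estimates for elliptic systems with two close insulating inclusions}
\author{Claude}
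\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider an elliptic system with conormal boundary conditions on two convex inclusions at distance $\ve$ in dimension $n\ge3$. The optimal blow-up rate of the gradient is known for the scalar conductivity equation, while for general systems the available bound is $\ve^{-1/2}\|u\|_{L^\infty}$. We find the optimal rate for systems satisfying the Legendre condition. For symmetric systems it is $\ve^{(\alpha-1)/2}$, where $\alpha^2+(n-1)\alpha$ is the first eigenvalue of a self-adjoint problem on the unit sphere of frequency space. These eigenvalues fill exactly the interval $(2-n,n-2]$. In particular, the solution itself may be unbounded, and the rate may be arbitrarily close to $\ve^{-1}$, even for two balls and constant coefficients. Without symmetry, the rate may approach $\ve^{-(n+1)/4}$, logarithms may appear, and the blow-up may be absent.
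\end{abstract}
\maketitle

\section{Introduction and main theorems}

This paper determines how fast the gradient of a solution of an elliptic system can grow between two insulators that almost touch. Field concentration in narrow gaps has been studied intensively since the numerical work \cite{BASL}, and systems arise whenever several fields are coupled, as in thermoelectricity. Let $D\subset\bR^n$, $n\ge3$, be a bounded $C^2$ domain. Let $D_1,D_2\Subset D$ be convex open sets of class $C^{2,\gamma}$, $0<\gamma<1$, at a small distance $\ve$ from each other. For $\varphi\in C^{1,\gamma}(\partial D;\bR^N)$ we consider
\begin{equation}\label{global}
\left\{
\begin{aligned}
\partial_i\big(A^{ij}(x)\partial_ju\big)&=0&&\text{in }\Omega:=D\setminus\overline{D_1\cup D_2},\\
\nu_iA^{ij}(x)\partial_ju&=0&&\text{on }\partial D_1\cup\partial D_2,\\
u&=\varphi&&\text{on }\partial D.
\end{aligned}\right.
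\end{equation}
The coefficients $A^{ij}$ are real $N\times N$ matrices. We assume H\"older continuity and the Legendre condition:
\begin{equation}\label{legendre}
\|A\|_{C^\gamma(\overline D)}\le\Lambda,\qquad A^{ij}(x)P_j\cdot P_i\ge\Lambda^{-1}\sum_{i=1}^n|P_i|^2\quad\text{for }P_1,\dots,P_n\in\bR^N.
\end{equation}
We call $A$ \emph{symmetric} if $(A^{ij})^T=A^{ji}$.

For the Laplace equation the problem is well understood. In the plane the rate is $\ve^{-1/2}$, by Ammari et al.\ \cite{AKL,AKLLL}. Bao, Li and Yin \cite{BLY} proved the upper bound $\ve^{-1/2}$ in all dimensions. For $n\ge3$, Li and Yang \cite{LY} improved the power by means of the Harnack inequality, and Weinkove \cite{W} made the improvement explicit for $n\ge4$ with the maximum principle. Dong, Li and Yang \cite{DLY} showed that the optimal rate for two balls is $\ve^{(\alpha_n-1)/2}$, where
\[
\alpha_n=\frac{-(n-1)+\sqrt{(n-1)^2+4(n-2)}}{2}\in(0,1).
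\]
In \cite{DLY2} they found the exponent for general strictly convex insulators up to an arbitrarily small loss, and Li and Zhao \cite{LZ} removed that loss. Other proofs are given in \cite{C,M}. See \cite{DYZ,DYZ2} for other scalar models and \cite{DY} for a recent survey.

Much less is known for systems. The flipping argument of \cite{BLY} rests on the estimates of Li and Nirenberg \cite{LN}, so it applies to \eqref{global}; see also \cite{LY}. It gives
\begin{equation}\label{BLY}
|\nabla u|\le C\ve^{-1/2}\|u\|_{L^\infty(\Omega)}\quad\text{in the gap}.
\end{equation}
The improvements listed above use the Harnack inequality, the maximum principle, or an orthogonal separation of variables, none of which is available for a general system. As far as we know, the following questions have remained open under \eqref{legendre}. Can the power in \eqref{BLY} be improved when $n\ge3$? Is $u$ bounded independently of $\ve$? What is the optimal rate? We answer all three. The closest recent work on systems is that of Li and Zhang \cite{LZh} on two traction-free cavities in three-dimensional elasticity. The elasticity tensor vanishes on skew matrices, so that problem lies outside the class \eqref{legendre}, and we do not treat it.

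Write $x=(x',x_n)$. We take $D_1=D_1^0+\ve e_n$, where $D_1^0$ and $D_2$ are fixed, disjoint, compactly contained in $D$, and tangent at the origin. For $|x'|<2R_0$, the parts of $\partial D_1$ and $\partial D_2$ that face each other are the graphs $\Gamma_+=\{x_n=\ve+f(x')\}$ and $\Gamma_-=\{x_n=g(x')\}$, where
\[
f(0')=g(0')=0,\qquad \nabla f(0')=\nabla g(0')=0,\qquad D^2(f-g)(0')>0.
\]
Our class of problems is invariant under linear changes of $x'$. We therefore assume, with no loss of generality, that
\begin{equation}\label{normal}
f(x')-g(x')=|x'|^2+O(|x'|^{2+\gamma}),
\end{equation}
as is the case for two unit balls. Put
\begin{gather*}
\delta(x')=\ve+f(x')-g(x'),\qquad\rho(x')=(\ve+|x'|^2)^{1/2},\\
\Omega_r=\{x:\ |x'|<r,\ g(x')<x_n<\ve+f(x')\}.
\end{gather*}
We fix $R_0\le1/4$ so small that $\Omega_{2R_0}\Subset D$ and $\rho^2/2\le\delta\le2\rho^2$ for $|x'|<2R_0$. For $R\le 2R_0$, the local problem is
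\begin{equation}\label{local}
\left\{
\begin{aligned}
\partial_i\big(A^{ij}\partial_ju\big)&=0&&\text{in }\Omega_R,\\
\nu_iA^{ij}\partial_ju&=0&&\text{on }(\Gamma_+\cup\Gamma_-)\cap\{|x'|<R\},
\end{aligned}\right.
\end{equation}
and its solutions are weak solutions in $H^1(\Omega_R;\bR^N)$.

The rate is determined by a degenerate system in $\bR^{n-1}$. Define
\begin{equation}\label{reduced}
b^{ij}=\big(A^{ij}-A^{in}(A^{nn})^{-1}A^{nj}\big)(0),\qquad L_\ve v=\partial_i\big((\ve+|x'|^2)\,b^{ij}\partial_jv\big).
\end{equation}
The indices of $b^{ij}$ run from $1$ to $n-1$, and there is no sum over $n$. Choosing $P_n$ in \eqref{legendre} so that $A^{nj}(0)P_j=0$, we see that $b$ also satisfies the Legendre condition. For $z\in\bC$, let $\cS_z$ be the space of solutions of $L_0v=0$ in $\bR^{n-1}\setminus\{0\}$ that are finite sums
\[
v(r\xi)=r^z\sum_{k\ge0}(\ln r)^kU_k(\xi),\qquad U_k\in C^\infty(\bS^{n-2};\bC^N).
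\]
We set
\begin{equation}\label{alpha}
\alpha=\min\Big\{\re z:\ \re z>-\frac{n-1}2,\ \ \cS_z\text{ contains a nonconstant function}\Big\}.
\end{equation}
Let $\ell$ be the highest power of $\ln r$ that occurs in $\nabla v$ for $v\in\cS_z$ with $\re z=\alpha$. By Lemma \ref{kondratev}, both numbers are well defined if the set in \eqref{alpha} is nonempty. Should it be empty, we let $\alpha$ be any number greater than $1$ and put $\ell=0$.

We begin with the upper bound.

\begin{theorem}\label{upper}
Let $n\ge3$ and $0<\ve\ll1$, and assume \eqref{legendre} and \eqref{normal}. Every solution of \eqref{local} in $\Omega_{2R_0}$ satisfies
\begin{equation}\label{mainbound}
|\nabla u(x)|\le C\|\nabla u\|_{L^2(\Omega_{2R_0})}\,(\ve+|x'|^2)^{\frac{\alpha-1}2}\,\big|\ln(\ve+|x'|^2)\big|^\ell,\qquad x\in\Omega_{R_0},
\end{equation}
where $C$ depends only on $n$, $N$, $\gamma$, $\Lambda$, $A(0)$, $R_0$ and the $C^{2,\gamma}$ norms of $f$ and $g$.
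\end{theorem}

For the solution of \eqref{global}, the energy and Schauder estimates give, uniformly in $\ve$,
\begin{equation}\label{outside}
\|\nabla u\|_{L^2(\Omega)}\le C\|\varphi\|_{C^{1,\gamma}(\partial D)},\qquad
\|u\|_{C^{1,\gamma}(\Omega\setminus\Omega_r)}\le C(r)\|\varphi\|_{C^{1,\gamma}(\partial D)}.
\end{equation}
This yields a global bound.

\begin{corollary}\label{cor}
The solution of \eqref{global} satisfies, with $C$ independent of $\ve$ and $\varphi$,
\[
\|\nabla u\|_{L^\infty(\Omega)}\le C\|\varphi\|_{C^{1,\gamma}(\partial D)}\big(1+\ve^{\frac{\alpha-1}2}|\ln\ve|^\ell\big).
\]
\end{corollary}

Neither the power nor the logarithm can be improved.

\begin{theorem}\label{lower}
Under the assumptions of Theorem \ref{upper}, suppose that the set in \eqref{alpha} is nonempty.
\begin{enumerate}
\item[(i)] There are $R,C>0$ such that, for every small $\ve$, problem \eqref{local} has a solution with $\|\nabla u\|_{L^2(\Omega_R)}\le1$ and
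\begin{equation}\label{lowerbound}
\|\nabla u\|_{L^\infty(\Omega_{C\sqrt\ve})}\ge\frac1C\,\ve^{\frac{\alpha-1}2}|\ln\ve|^\ell.
\end{equation}
\item[(ii)] Let $A$ be constant or, more generally, real analytic near $\overline D$. There is a proper closed subspace $X$ of $C^{1,\gamma}(\partial D;\bR^N)$, independent of $\ve$, with the following property. For each $\varphi\notin X$, the solution of \eqref{global} satisfies \eqref{lowerbound} for all small $\ve$, with $C$ independent of $\ve$.
\end{enumerate}
\end{theorem}

Definition \eqref{alpha} leads to a quadratic eigenvalue problem in $z$. Even for symmetric systems it is not evident that its eigenvalues are real. We show that the Fourier transform turns it into the linear problem
\begin{equation}\label{eigen}
-\xi_ib^{ij}\Delta_{\bS^{n-2}}(\xi_jY)=(\lambda+n-2)\,b(\xi)Y\quad\text{on }\bS^{n-2},\qquad b(\xi):=b^{ij}\xi_i\xi_j.
\end{equation}
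Constant vectors solve \eqref{eigen} with $\lambda=0$. If $A(0)$ is symmetric, then $(b^{ij})^T=b^{ji}$, and we put
\[
\langle Y,Z\rangle=\int_{\bS^{n-2}}b(\xi)Y\cdot Z,\qquad
\cE(Y)=\int_{\bS^{n-2}}b^{ij}\nabla_{\bS^{n-2}}(\xi_jY)\cdot\nabla_{\bS^{n-2}}(\xi_iY).
\]
The first eigenvalue of \eqref{eigen} on the orthogonal complement of the constants is
\begin{equation}\label{lambda1}
\lambda_1=\min\Big\{\frac{\cE(Y)}{\langle Y,Y\rangle}:\ Y\ne0,\ \langle Y,c\rangle=0\text{ for all }c\in\bR^N\Big\}-(n-2).
\end{equation}

\begin{theorem}\label{symmetric}
Let $n\ge3$ and let $A(0)$ be symmetric.
\begin{enumerate}
\item[(i)] The set in \eqref{alpha} is nonempty, $\ell=0$, and
\[
\alpha=\frac{-(n-1)+\sqrt{(n-1)^2+4\lambda_1}}2.
\]
\item[(ii)] We have $-(n-2)<\lambda_1\le n-2$, that is, $-1<\alpha\le\alpha_n$.
\item[(iii)] Every value in this range occurs. For $N=n-1$ and $t\ge0$, the system with energy density $|\nabla u|^2+t(\partial_1u^1+\dots+\partial_{n-1}u^{n-1})^2$ has
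\[
\lambda_1=(n-2)\frac{1-t}{1+t}.
\]
\end{enumerate}
\end{theorem}

Thus the blow-up rates of symmetric systems are exactly the powers $\ve^{-\beta}$ with $(1-\alpha_n)/2\le\beta<1$, and all of them occur for two balls.

\begin{remark}
(a) If also $b^{ij}=b^{ji}$, then \eqref{eigen} reads $-\dv_{\bS^{n-2}}(b\nabla_{\bS^{n-2}}Y)=\lambda bY$, so $\lambda_1>0$. For the Laplacian, the change of variables leading to \eqref{normal} makes $(b^{ij})$ a multiple of the original Hessian $D^2(f-g)(0')$. We then recover the eigenvalue problem of \cite{DLY2,LZ}.

(b) If $\alpha>0$, then \eqref{mainbound} and \eqref{outside} show that $u$ is bounded uniformly in $\ve$. If $\alpha<0$, integration of \eqref{mainbound} gives $\|u\|_{L^\infty(\Omega)}\le C\ve^{\alpha/2}|\ln\ve|^\ell$. In the setting of Theorem \ref{lower}(ii), the reverse inequality follows from \eqref{BLY} and \eqref{lowerbound}. Hence, for $t>1$ in Theorem \ref{symmetric}(iii), the solution is unbounded as $\ve\to0$ and \eqref{BLY} is attained. The improvement found in \cite{LY} therefore fails for systems in every dimension $n\ge3$.
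\end{remark}

Without symmetry, both bounds on $\alpha$ and the absence of logarithms can fail.

\begin{theorem}\label{nonsymmetric}
Let $D_1$ and $D_2$ be unit balls.
\begin{enumerate}
\item[(i)] For $n\ge3$, the infimum of $\alpha$ over constant coefficient systems satisfying the Legendre condition is $-(n-1)/2$. Thus $(n+1)/4$ is the least $\beta$ for which $|\nabla u|=O(\ve^{-\beta})$ holds for every such system.
\item[(ii)] Let $n=3$, $A^{11}=A^{22}=A^{33}=I$, $A^{21}=-A^{12}=K$, and let the other coefficients vanish. If $N=1$ and $K=t\in\bR$, then $\ell=0$ and
\[
\alpha=\sqrt{1+\sqrt{1+t^2}}-1.
\]
Hence the gradient stays bounded for all $\varphi$ if and only if $|t|\ge2\sqrt2$.
\item[(iii)] If, in \textup{(ii)}, $2K$ is the nilpotent Jordan block of size $N$, then $\alpha=\sqrt2-1$ and $\ell=N-1$.
\end{enumerate}
\end{theorem}

The skew part of $A$ in (ii) is the Hall term produced by a magnetic field along the line of centres.

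Our starting point is the idea by which Li and Zhao \cite{LZ} reached the endpoint exponent. They compare the vertical average of $u$, introduced in \cite{DLY}, with the solution $v$ of $L_0v=0$ that has the same values on $\partial B_R$. They estimate the difference through the operator $L_\ve$, so that the source created by $\ve$ involves only $v$, whose decay is known. The error is then a positive power of $\sqrt\ve/R$. In \cite{LZ} this is proved with a barrier, and the iteration uses a decay estimate with constant exactly one. We replace the barrier by a truncation and an energy estimate, and we sum the differences of the comparison solutions over all scales, which tolerates any constant. The lower bound uses the classical duality proof of Runge approximation \cite{Lax} in place of a comparison principle. The study of a point of tangency through a lower-dimensional degenerate equation goes back at least to Nazarov \cite{N}.

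Section \ref{sec2} contains the estimates for $L_0$ and $L_\ve$. We prove Theorem \ref{upper} in Section \ref{sec3}, Theorem \ref{lower} in Section \ref{sec4}, and Theorems \ref{symmetric} and \ref{nonsymmetric} in Section \ref{sec5}.

\section{Estimates on degenerate elliptic systems}\label{sec2}

From now on $d=n-1\ge2$, $s=\sqrt\ve$, and $B_r$ is a ball in $\bR^d$ centred at the origin. In this section we write $x$ for $x'$. For $\ve\ge0$ define
\[
\|H\|_{\ve,r}=\Big(r^{-d}\int_{B_r}(\ve+|x|^2)|H|^2\,dx\Big)^{1/2},\qquad
\Phi(\tau)=\tau^\alpha(1+|\ln\tau|)^\ell.
\]
A \emph{model solution} in $B_R$ is a solution of $L_0v=0$ in $B_R\setminus\{0\}$ with $\|\nabla v\|_{0,R}<\infty$. Cutting off a smooth test function in $B_r$ changes it by $O(r^{d/2})$ in the weighted energy norm. Hence a model solution satisfies
\begin{equation}\label{weak}
\int_{B_R}|x|^2b^{ij}\partial_jv\cdot\partial_i\phi=0\qquad\text{for all }\phi\in H^1_0(B_R).
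\end{equation}
Hardy's inequality along rays and the Poincar\'e inequality on $B_R\setminus B_{R/2}$ give
\begin{equation}\label{hardy}
\int_{B_R}|v-c|^2\le C\int_{B_R}|x|^2|\nabla v|^2
\end{equation}
for any $v$, where $c$ is the mean of $v$ on $\partial B_R$.

In the variables $(\ln r,\xi)$, the operator $L_0$ is a translation invariant elliptic system on $\bR\times\bS^{d-1}$. We quote the classical asymptotic theorem for such systems \cite{AN,K}; see also \cite[Chapters 5 and 6]{KMR}. The local form below follows by applying it to a cut-off of $v$ and using interior estimates.

\begin{lemma}[\cite{AN,K}]\label{kondratev}
Each $\cS_z$ is finite dimensional, and $\Sigma=\{z:\cS_z\ne\{0\}\}$ has finitely many points in every vertical strip of finite width. Let $\beta_1<\beta_2$, and suppose that the lines $\re z=\beta_1$ and $\re z=\beta_2$ do not meet $\Sigma$. If $L_0v=0$ in $B_1\setminus\{0\}$ and $E:=\||x|^{-\beta_1-d/2}v\|_{L^2(B_1)}<\infty$, then
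\[
v=\sum_{z\in\Sigma,\ \beta_1<\re z<\beta_2}v_z+v_*,\qquad v_z\in\cS_z,\quad\|v_z\|\le CE,
\]
and $|v_*|+|x||\nabla v_*|\le CE|x|^{\beta_2}$ for $0<|x|\le1/2$. Here $\|\cdot\|$ is any fixed norm on $\cS_z$.
\end{lemma}

Let $\cS$ be the space of real-valued elements of $\bigoplus_{\re z=\alpha}\cS_z$, where functions that differ by a constant are identified. Since $\alpha>-d/2$, the quantity $|p|_r:=\|\nabla p\|_{0,r}$ is a norm on $\cS$, and $|p|_{\tau r}=|p(\tau\,\cdot)|_r$. Dilations act on $\cS$ with generator $x\cdot\nabla$. Let $\cN$ be the nilpotent part of this generator. Then $\cN^{\ell+1}=0$, and $\cN^\ell\ne0$ unless $\cS=\{0\}$. Here $\cN^0$ is the identity.

\begin{lemma}\label{finite}
For $p\in\cS$ and $r>0$,
\begin{align}
|p|_{\tau r}&\le C\Phi(\tau)|p|_r&&\text{for all }\tau>0,\label{dilup}\\
|p|_{\tau r}&\ge\Phi(\tau)\Big(\frac1C|\cN^\ell p|_r-\frac{C}{|\ln\tau|}|p|_r\Big)&&\text{for }0<\tau\le\tfrac12.\label{dillow}
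\end{align}
Moreover,
\begin{equation}\label{equiv}
\sup_{|x|=r}\big(r|\nabla p|+r^2|\nabla^2p|\big)\le C|p|_r,\qquad |p|_r\le C\|\mathbf 1_{\{|x|>r/2\}}\nabla p\|_{0,r}.
\end{equation}
\end{lemma}

\begin{proof}
As $\cN$ commutes with dilations, we may take $r=1$. We have $p(\tau\,\cdot)=\tau^\alpha\tau^{G}\tau^{\cN}p$, where $G$ is semisimple with purely imaginary eigenvalues. The operators $\tau^G$, $\tau>0$, and their inverses are uniformly bounded, and $\tau^{\cN}=\sum_{k\le\ell}(\ln\tau)^k\cN^k/k!$. This gives \eqref{dilup} and \eqref{dillow}. Since $\nabla p$ is analytic along rays, the last expression in \eqref{equiv} is a norm on $\cS$. So \eqref{equiv} follows from $\dim\cS<\infty$.
\end{proof}

We fix $\kappa$ such that
\[
0<\kappa<\min\{\gamma,\alpha+d/2\},\qquad\Sigma\cap\{\alpha<\re z\le\alpha+\kappa\}=\emptyset.
\]

\begin{lemma}\label{decay}
For each model solution $v$ in $B_R$ there is $\Pi v\in\cS$ such that, with $E=\|\nabla v\|_{0,R}$ and $0<r\le R$,
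\begin{equation}\label{decay1}
|\Pi v|_R\le CE,\qquad\|\nabla(v-\Pi v)\|_{0,r}\le C(r/R)^{\alpha+\kappa}E.
\end{equation}
The map $\Pi$ is linear, and $\Pi v$ does not change when $v$ is restricted to a smaller ball. Furthermore,
\begin{equation}\label{decay2}
\|\nabla v\|_{0,r}\le C\Phi(r/R)E,\qquad |x||\nabla v(x)|\le C(|x|/R)^{\kappa-d/2}E\quad\text{for }|x|\le R/2.
\end{equation}
\end{lemma}

\begin{proof}
By scaling, let $R=1$. We first check that the line $\re z=-d/2$ does not meet $\Sigma$. Otherwise the coefficient of the highest power of $\ln r$ gives a solution $w=r^zU(\xi)\ne0$ with $\re z=-d/2$. Multiply $L_0w=0$ by the complex conjugate of $w$ and integrate over $B_2\setminus B_1$. The boundary term on $\partial B_r$ is a constant times $r^{2\re z+d}=1$, so the two boundary terms cancel. Taking real parts and using the Legendre condition, we get $\nabla w=0$. This is impossible because $z\ne0$.

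By \eqref{hardy}, Lemma \ref{kondratev} applies to $v-c$ with $\beta_1=-d/2$ and $\beta_2=\alpha+\kappa$. The terms with $\re z<\alpha$ are constant by \eqref{alpha}. Let $\Pi v$ be the real part of the sum of the terms with $\re z=\alpha$. Then $|\Pi v|_1\le CE$ and
\[
|x||\nabla(v-\Pi v)|\le CE|x|^{\alpha+\kappa}\qquad\text{for }|x|\le1/2.
\]
This proves \eqref{decay1}. With \eqref{dilup}, \eqref{equiv} and $\kappa-d/2<\alpha$, it also proves \eqref{decay2}. Finally, \eqref{dilup} gives $|p|_1\le C\Phi(1/r)|p|_r$, so no nonzero $p\in\cS$ has $|p|_r=O(r^{\alpha+\kappa})$ as $r\to0$. Thus \eqref{decay1} determines $\Pi v$, and the remaining assertions follow.
\end{proof}

A model solution may be unbounded and need not belong to $H^1(B_R)$, so we truncate it. Fix a smooth function $\eta$ with $\eta=0$ in $B_1$ and $\eta=1$ outside $B_2$. Put
\[
v^\ve=c+\eta(x/s)(v-c),\qquad\text{where $c$ is the mean of $v$ on }B_{2s}\setminus B_s.
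\]

\begin{lemma}\label{truncation}
Let $R\ge4s$, let $v$ be a model solution in $B_R$, and let $E=\|\nabla v\|_{0,R}$. Then
\begin{equation}\label{trunc1}
\|\nabla v^\ve\|_{\ve,R}\le CE,\qquad\|\nabla(v-v^\ve)\|_{0,R}\le C(s/R)^\kappa E,
\end{equation}
and for all $\phi\in H^1_0(B_R)$,
\begin{equation}\label{trunc2}
\Big|R^{-d}\int_{B_R}\rho^2b^{ij}\partial_jv^\ve\cdot\partial_i\phi\Big|\le C(s/R)^\kappa E\,\|\nabla\phi\|_{\ve,R}.
\end{equation}
\end{lemma}

\begin{proof}
The annulus $B_{2s}\setminus B_s$ is connected because $d\ge2$. The Poincar\'e inequality on it and \eqref{decay2} give
\begin{equation}\label{core}
R^{-d}\int_{B_{2s}}\rho^2|\nabla v^\ve|^2\le CR^{-d}\int_{B_{2s}}|x|^2|\nabla v|^2\le C(s/R)^{2\kappa}E^2.
\end{equation}
Outside $B_{2s}$ we have $v^\ve=v$ and $\rho\le2|x|$. This proves \eqref{trunc1}.

By \eqref{weak}, we may replace $\nabla v^\ve$ in \eqref{trunc2} by $H=\nabla v^\ve-\rho^{-2}|x|^2\nabla v$. In $B_{2s}$ we have $\rho|H|\le\rho|\nabla v^\ve|+|x||\nabla v|$, which is controlled by \eqref{core}. Outside $B_{2s}$ we have $\rho|H|\le(s/|x|)^2|x||\nabla v|$. By \eqref{decay2} and $\kappa<2$,
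\[
R^{-d}\int_{B_R\setminus B_{2s}}\rho^2|H|^2\le CE^2\int_{2s}^{R/2}\Big(\frac sr\Big)^4\Big(\frac rR\Big)^{2\kappa}\frac{dr}r+C\Big(\frac sR\Big)^4E^2\le C\Big(\frac sR\Big)^{2\kappa}E^2.
\]
Hence $\|H\|_{\ve,R}\le C(s/R)^\kappa E$, and \eqref{trunc2} follows.
\end{proof}

The next statement is the counterpart for systems of the comparison in \cite[Section 3]{LZ}.

\begin{proposition}\label{comparison}
Let $R\ge4s$, and let $w\in H^1(B_R)$ solve $L_\ve w=\partial_i(\rho^2F_i)$ in $B_R$. There is a model solution $v$ in $B_R$, depending linearly on $w$, such that $\|\nabla v\|_{0,R}\le C\|\nabla w\|_{\ve,R}$ and
\[
\|\nabla(w-v^\ve)\|_{\ve,R}+\|\nabla(w-v)\|_{0,R}\le C(s/R)^\kappa\|\nabla w\|_{\ve,R}+C\|F\|_{\ve,R}.
\]
\end{proposition}

\begin{proof}
By \eqref{hardy}, the completion of $C_c^\infty(B_R)$ in the norm $\|\nabla\cdot\|_{0,R}$ is a space of functions with zero trace on $\partial B_R$. The Lax--Milgram theorem gives a unique model solution $v$ with $v-w$ in this space, and $\|\nabla v\|_{0,R}\le C\|\nabla w\|_{0,R}$. The function $\phi=w-v^\ve$ belongs to $H^1_0(B_R)$, and
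\[
\Lambda^{-1}\|\nabla\phi\|_{\ve,R}^2\le R^{-d}\int_{B_R}\rho^2\big(F_i-b^{ij}\partial_jv^\ve\big)\cdot\partial_i\phi.
\]
Now \eqref{trunc2} bounds $w-v^\ve$, and then \eqref{trunc1} bounds $w-v$.
\end{proof}

\section{Proof of Theorem \ref{upper}}\label{sec3}

For $\phi\in H^1(\Omega_r)$ define the vertical average
\[
\bar\phi(x')=\int_0^1\phi\big(x',g(x')+\tau\delta(x')\big)\,d\tau.
\]
Differentiating and using $|\nabla f|+|\nabla g|\le C|x'|$, we obtain
\begin{equation}\label{average}
\big|\nabla\bar\phi-\overline{\nabla_{x'}\phi}\big|\le C|x'|\,\overline{|\partial_n\phi|},\qquad
\|\nabla\bar\phi\|_{\ve,r}\le Cr^{-d/2}\|\nabla\phi\|_{L^2(\Omega_r)}.
\end{equation}
We shall use the time-independent case of Dong's Schauder estimate for laminates.

\begin{lemma}[\cite{D}]\label{dong}
Let $\tilde A$ be measurable, bounded by $\Lambda$, and satisfy the Legendre condition with constant $\Lambda^{-1}$ in the unit ball of $\bR^n$. Suppose that $|\tilde A(y',y_n)-\tilde A(\tilde y',y_n)|\le\Lambda|y'-\tilde y'|^\gamma$. If $w\in H^1$ solves $\partial_i(\tilde A^{ij}\partial_jw)=0$ in this ball, then
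\[
\|\nabla_{y'}w\|_{C^\gamma(\{|y|<1/2\})}+\|\tilde A^{nj}\partial_jw\|_{C^\gamma(\{|y|<1/2\})}\le C(n,N,\gamma,\Lambda)\|w\|_{L^2(\{|y|<1\})}.
\]
\end{lemma}

For a solution $u$ of \eqref{local} in $\Omega_R$, set
\[
\omega(r)=r^{-d/2}\|\nabla u\|_{L^2(\Omega_r)},\qquad
M(x')=\rho(x')^{-1-d/2}\|\nabla u\|_{L^2(\{y\in\Omega_R:\ |y'-x'|<\rho(x')/2\})}.
\]

\begin{lemma}\label{flip}
If $x\in\Omega_R$ and $|x'|+\rho(x')/2\le R$, then
\[
|\nabla u(x)|\le CM(x'),\qquad|\nabla_{x'}u(x)-\nabla\bar u(x')|+|A^{nj}\partial_ju(x)|\le C\rho(x')^\gamma M(x').
\]
\end{lemma}

\begin{proof}
We use the flipping argument of \cite{BLY}. Fix such a point $x_0$, and write $\rho_0=\rho(x_0')$ and $M_0=M(x_0')$. For $|x'-x_0'|<\rho_0/2$ we have $\rho_0/2\le\rho(x')\le3\rho_0/2$. The map
\[
y'=\frac{x'-x_0'}{\rho_0},\qquad y_n=\rho_0\,\frac{x_n-g(x')}{\delta(x')}
\]
sends this part of the gap onto the slab $\{|y'|<1/2,\ 0<y_n<\rho_0\}$. The first $d$ rows of the matrix $Q=\rho_0\,\partial y/\partial x$ are those of the identity, and
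\[
Q_{nn}=\frac{\rho_0^2}\delta,\qquad Q_{ni}=-\frac{\rho_0^2}\delta\Big(\partial_ig+\frac{y_n}{\rho_0}\partial_i\delta\Big)=O(\rho_0)\quad(i\le d).
\]
Thus $Q$ and $Q^{-1}$ are bounded and Lipschitz in $y'$, uniformly in $\ve$ and $x_0$. The function $w(y)=u(x)$ solves the conormal problem in the slab with coefficients $\tilde A^{ij}=Q_{ik}Q_{jl}A^{kl}/\det Q$.

Extend $\tilde A^{in}$ and $\tilde A^{ni}$, $i\le d$, oddly in $y_n$. Extend $w$ and the other coefficients evenly, and then extend everything with period $2\rho_0$. We obtain a weak solution in $\{|y'|<1/2\}\times\bR$, whose coefficients satisfy the assumptions of Lemma \ref{dong} with a uniform constant. Put $U=\tilde A^{nj}\partial_jw$. By that lemma, a covering and the Poincar\'e inequality, the $C^\gamma$ norms of $\nabla_{y'}w$ and $U$ on $\{|y'|<1/4,\ |y_n|<1\}$ are at most
\[
C\|\nabla w\|_{L^2(\{|y'|<1/2,\ |y_n|<2\})}\le C\rho_0M_0.
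\]
Since $\tilde A^{nn}$ has a bounded inverse, $|\nabla w|\le C\rho_0M_0$ there. This is the first estimate.

The function $U$ is continuous and odd in $y_n$, so it vanishes at $y_n=0$. Hence, on the segment $\{y'=0,\ 0<y_n<\rho_0\}$, both $|U|$ and the oscillation of $\nabla_{y'}w$ are at most $C\rho_0^{1+\gamma}M_0$. On this segment,
\[
U=\rho_0A^{nj}\partial_ju+O(\rho_0^2M_0),\qquad\nabla_{y'}w=\rho_0\nabla_{x'}u+O(\rho_0^2M_0),
\]
and the mean of $\nabla_{y'}w$ is $\rho_0\nabla\bar u(x_0')$. The second estimate follows.
\end{proof}

\begin{corollary}\label{reduction}
Let $s\le r\le R/2$. Then $L_\ve\bar u=\partial_i(\rho^2F_i)$ in $B_r$, and
\[
\|F\|_{\ve,r}\le Cr^\gamma\omega(2r),\qquad\omega(r)\le C\|\nabla\bar u\|_{\ve,r}+Cr^\gamma\omega(2r).
\]
\end{corollary}

\begin{proof}
In $B_r$ we have $\rho\le\sqrt2\,r$, so Lemma \ref{flip} applies. Since $|A(x)-A(0)|\le C\rho^\gamma$, it gives
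\[
\nabla_{x'}u=\nabla\bar u+O(\rho^\gamma M),\qquad
\partial_nu=-\sum_{j\le d}A^{nn}(0)^{-1}A^{nj}(0)\partial_j\bar u+O(\rho^\gamma M).
\]
Hence $|\nabla u|\le C|\nabla\bar u|+C\rho^\gamma M$, and $A^{ij}\partial_ju=b^{ij}\partial_j\bar u+O(\rho^\gamma M)$ for $i\le d$. Testing \eqref{local} with functions of $x'$ alone, we find
\[
\sum_{i\le d}\partial_i\big(\delta\,\overline{A^{ij}\partial_ju}\big)=0.
\]
As $\delta=\rho^2(1+O(\rho^\gamma))$, this is the stated equation with $|F|\le C\rho^\gamma M$. Finally, $\rho(x')$ and $\rho(y')$ are comparable when $|y'-x'|<\rho(x')/2$. So Fubini's theorem gives $\|M\|_{\ve,r}\le C\omega(2r)$, and both estimates follow.
\end{proof}

\begin{proposition}\label{iteration}
Let $16s\le R\le2R_0$, and let $u$ solve \eqref{local} in $\Omega_R$. Then, with $C$ independent of $\ve$ and $R$,
\[
\omega(r)\le C\Phi(r/R)\,\omega(R)\qquad\text{for }s\le r\le R.
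\]
\end{proposition}

\begin{proof}
Let $r_j=2^{-j}R$, and let $J\ge2$ be the largest integer with $r_J\ge4s$. Put
\[
\omega_j=\omega(r_j),\quad\omega_{-1}=\omega_0,\qquad\Phi_j=2^{-\alpha j}(1+|j|)^\ell,\qquad\theta_j=2^{-\kappa j}+2^{-\kappa(J-j)}.
\]
Note that $\omega_j\le2^{d/2}\omega_{j-1}$, that $r_j^\gamma+(s/r_j)^\kappa\le\theta_j$, and that $\Phi_j$ is comparable to $\Phi(2^{-j})$ for all integers $j$.

For $1\le j\le J$, let $v_j$ be the model solution in $B_{r_j}$ given by Proposition \ref{comparison} with $w=\bar u$. By Corollary \ref{reduction} and \eqref{average},
\begin{equation}\label{onescale}
\|\nabla(\bar u-v_j^\ve)\|_{\ve,r_j}+\|\nabla(\bar u-v_j)\|_{0,r_j}\le C\theta_j\omega_{j-1}.
\end{equation}
Set $v_0=0$ and $h_j=v_j-v_{j-1}$. Then $h_j$ is a model solution in $B_{r_j}$, and
\begin{equation}\label{increments}
\|\nabla h_j\|_{0,r_j}\le C\theta_j\omega_{j-2},\qquad1\le j\le J.
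\end{equation}
For $j\ge2$ this follows from \eqref{onescale} at $j$ and $j-1$. For $j=1$ it holds because $\theta_1\ge1/2$.

Let $1\le k\le J$. Corollary \ref{reduction}, \eqref{onescale} and \eqref{trunc1} give
\[
\omega_k\le C\|\nabla v_k\|_{0,r_k}+C\theta_k\omega_{k-1}.
\]
We write $v_k=h_1+\dots+h_k$ and apply \eqref{decay2} to each term. This gives
\begin{equation}\label{volterra}
\omega_k\le C\sum_{j=1}^k\Phi_{k-j}\,\theta_j\,\omega_{j-2}.
\end{equation}
Let $y_k=\max_{0\le i\le k}\omega_i/\Phi_i$, so that $\omega_{j-2}\le C\Phi_jy_{j-1}$. For $j\le k\le J$,
\[
\frac{\Phi_{k-j}\Phi_j}{\Phi_k}=\Big(\frac{(1+k-j)(1+j)}{1+k}\Big)^\ell\le\min\{1+j,\,1+J-j\}^\ell.
\]
Therefore \eqref{volterra} implies
\[
y_k\le y_0+\sum_{j=1}^ka_jy_{j-1},\qquad a_j:=C\theta_j\min\{1+j,\,1+J-j\}^\ell.
\]
The sum $a_1+\dots+a_J$ is bounded independently of $J$. By the discrete Gronwall inequality, $y_J\le y_0\prod_j(1+a_j)\le C\omega_0$. This is the assertion for $r=r_0,\dots,r_J$. The other radii follow since $r_J<8s$.
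\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
Let $x\in\Omega_{R_0}$ and $\rho=\rho(x')$. For small $\ve$ we have $s\le3\rho/2\le2R_0$. By Lemma \ref{flip} and Proposition \ref{iteration} with $R=2R_0$,
\[
|\nabla u(x)|\le C\rho^{-1}\omega(3\rho/2)\le C\rho^{-1}\Phi(\rho)\,\omega(2R_0).
\]
Since $\rho\le1/3$, this is \eqref{mainbound}.
\end{proof}

\section{Proof of Theorem \ref{lower}}\label{sec4}

We keep the notation of the proof of Proposition \ref{iteration}. All constants are independent of $\ve$. By assumption $\cS\ne\{0\}$, so $\cN^\ell\ne0$.

\begin{proof}[Proof of Theorem \ref{lower}]
\textbf{Step 1. The leading term.} For a solution $u$ in $\Omega_R$, where $16s\le R\le2R_0$, define
\[
P_\ve u=\Pi v_m\in\cS,\qquad m=\lfloor J/2\rfloor.
\]
This map is linear. We claim that, with $C$ independent of $R$,
\begin{equation}\label{Pbound}
|P_\ve u|_R\le C\omega(R),
\end{equation}
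and, for $1\le k\le J$,
\begin{equation}\label{expansion}
\|\nabla(\bar u-P_\ve u)\|_{0,r_k}\le C\Phi_k\big(2^{-\kappa k/2}+2^{-\kappa(J-k)}\big)\omega(R).
\end{equation}

Let $\omega(R)=1$. By \eqref{increments} and Proposition \ref{iteration}, $\|\nabla h_j\|_{0,r_j}\le C\theta_j\Phi_j$. We decompose
\[
\bar u-P_\ve u=(\bar u-v_k)+\sum_{j=1}^k(h_j-\Pi h_j)+(\Pi v_k-\Pi v_m).
\]
By \eqref{onescale}, the first term contributes at most $C\theta_k\Phi_k$. By \eqref{decay1}, the second contributes at most
\[
C\sum_{j=1}^k2^{-(\alpha+\kappa)(k-j)}\theta_j\Phi_j\le C\Phi_k\big(k2^{-\kappa k}+2^{-\kappa(J-k)}\big).
\]
For the third, \eqref{decay1} and \eqref{dilup} give, for $0\le k\le J$ and $1\le j\le J$,
\[
|\Pi h_j|_{r_k}\le C\Phi_{k-j}\Phi_j\theta_j\le C\Phi_k(1+|k-j|)^{2\ell}\theta_j.
\]
If $k>m$, we sum over $m<j\le k$, where $\theta_j\le2\cdot2^{-\kappa(J-j)}$, and get $C\Phi_k2^{-\kappa(J-k)}$. If $k<m$, we sum over $k<j\le m$, where $\theta_j\le2\cdot2^{-\kappa j}$, and get $C\Phi_k2^{-\kappa k}$. This proves \eqref{expansion}. The last sum with $k=0$ proves \eqref{Pbound}.

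\medskip
\textbf{Step 2. A sufficient condition.} Fix $R$. Suppose that $u_\ve$ are solutions in $\Omega_R$ with
\begin{equation}\label{criterion}
\|\nabla u_\ve\|_{L^2(\Omega_R)}\le C,\qquad|\cN^\ell P_\ve u_\ve|_R\ge1/C
\end{equation}
for all small $\ve$. We show that they satisfy \eqref{lowerbound}. By \eqref{dillow}, \eqref{Pbound} and \eqref{expansion}, there is $c>0$ such that
\[
\|\nabla\bar u_\ve\|_{0,r_k}\ge\Phi_k\big(c-Ck^{-1}-C2^{-\kappa(J-k)}\big),\qquad1\le k\le J.
\]
Take $k=J-k_0$, where $k_0$ is fixed so that $C2^{-\kappa k_0}\le c/4$. Since $J\to\infty$ as $\ve\to0$, the bracket is at least $c/2$ for small $\ve$. Also $4s\le r_k\le2^{k_0+3}s$ and $|\Omega_{r_k}|\le Cr_k^{d+2}$. Hence \eqref{average} gives
\[
\Phi(s)\le Cr_k^{-d/2}\|\nabla u_\ve\|_{L^2(\Omega_{r_k})}\le Cs\|\nabla u_\ve\|_{L^\infty(\Omega_{r_k})},
\]
which is \eqref{lowerbound}.

\medskip
\textbf{Step 3. Local solutions.} Choose $p_1\in\cS$ with $|\cN^\ell p_1|_1=1$. Let $16s\le R\le R_0/4$, $p=p_1(\cdot/R)$, and $q=p^\ve$. By \eqref{dilup} and \eqref{equiv}, the function $Z=|\nabla q|+\rho|\nabla^2q|$ vanishes in $B_s$ and satisfies $\rho Z\le C\Phi(|x'|/R)$ elsewhere. Thus $\|Z\|_{\ve,4R}\le C$. In this step $C$ is independent of $R$.

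We add the usual thin plate corrector:
\[
W(x)=q(x')-\big(x_n-g(x')\big)\sum_{j\le d}A^{nn}(0)^{-1}A^{nj}(0)\partial_jq(x').
\]
In $\Omega_{4R}$ we have $|\nabla W|\le CZ$ and $\nabla_{x'}W=\nabla q+O(RZ)$. It follows that
\[
A^{nj}\partial_jW=O(R^\gamma Z),\qquad A^{ij}\partial_jW=b^{ij}\partial_jq+O(R^\gamma Z)\quad(i\le d).
\]
Let $\phi\in H^1(\Omega_{4R})$ vanish on $\{|x'|=4R\}$. Then $\bar\phi\in H^1_0(B_{4R})$. By \eqref{average} and \eqref{normal},
\[
\int_{\Omega_{4R}}A^{ij}\partial_jW\cdot\partial_i\phi=\int_{B_{4R}}\rho^2b^{ij}\partial_jq\cdot\partial_i\bar\phi+O\big(R^{\gamma+d/2}\|\nabla\phi\|_{L^2(\Omega_{4R})}\big).
\]
By \eqref{trunc2}, the right side is $O(\sigma R^{d/2}\|\nabla\phi\|_{L^2})$, where $\sigma=R^\gamma+(s/R)^\kappa$.

Let $w_\ve$ solve \eqref{local} in $\Omega_{4R}$ with $w_\ve=W$ on $\{|x'|=4R\}$. Taking $\phi=w_\ve-W$, we get $\|\nabla(w_\ve-W)\|_{L^2}\le C\sigma R^{d/2}$. With \eqref{average} and \eqref{trunc1}, this gives
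\[
R^{-d/2}\|\nabla w_\ve\|_{L^2(\Omega_{4R})}\le C,\qquad\|\nabla(\bar w_\ve-p)\|_{0,4R}\le C\sigma.
\]
We apply Step 1 to $w_\ve$ in $\Omega_R$. By \eqref{dilup} and \eqref{expansion}, for $1\le k\le J$,
\[
|P_\ve w_\ve-p|_R\le C\Phi_{-k}|P_\ve w_\ve-p|_{r_k}\le C(1+k)^{2\ell}\big(2^{-\kappa k/2}+2^{-\kappa(J-k)}\big)+C(k)\sigma.
\]
The norm of $\cN$ with respect to $|\cdot|_R$ does not depend on $R$, and $|\cN^\ell p|_R=1$. We choose first $k$ large and then $R$ small, and obtain
\begin{equation}\label{wlower}
|\cN^\ell P_\ve w_\ve|_R\ge1/2\qquad\text{for all small }\ve.
\end{equation}
After multiplying $w_\ve$ by a constant, Step 2 proves (i). From now on $R$ is fixed.

\medskip
\textbf{Step 4. Convergence of the leading term.} Let $u_\ve$ solve \eqref{global} with fixed $\varphi$. We show that $P_\ve u_\ve$ converges as $\ve\to0$. Denote by $\Omega^0$ and $\Omega^0_r$ the domains for $\ve=0$.

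By \eqref{outside}, every sequence $\ve\to0$ has a subsequence along which $u_\ve\to u_0$ in $C^1_{\rm loc}(\Omega^0\cup\partial D)$. The gradient of $u_0$ is square integrable and is bounded away from the origin. Moreover $u_0=\varphi$ on $\partial D$, and
\[
\int_{\Omega^0}A^{ij}\partial_ju_0\cdot\partial_i\phi=0
\]
for all Lipschitz functions $\phi$ on $\bR^n$ that vanish on $\partial D$.

Let $e$ be the difference of two such limits, and let $c_r$ be its mean on $\Omega^0_{2r}\setminus\Omega^0_r$. Put $\phi_r=c_r+\eta(x'/r)(e-c_r)$ in $\Omega^0_{2r}$ and $\phi_r=e$ elsewhere. This function is constant near the origin, so it extends to an admissible test function. In the coordinates $(x',(x_n-g)/\delta)$ one sees that the Poincar\'e constant of $\Omega^0_{2r}\setminus\Omega^0_r$ is at most $Cr$. Thus
\[
\|\nabla(\phi_r-e)\|_{L^2(\Omega^0)}\le C\|\nabla e\|_{L^2(\Omega^0_{2r})}\to0\qquad\text{as }r\to0.
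\]
Hence $\int_{\Omega^0}A^{ij}\partial_je\cdot\partial_ie=0$ and $e=0$. So the whole family $u_\ve$ converges. By bounded convergence, $\nabla\bar u_\ve$ converges in $L^2(B_r\setminus B_{r/2})$ for each $r\le R$.

Now \eqref{dilup}, the last inequality in \eqref{equiv}, and \eqref{expansion} give, for every $k\ge1$,
\[
\limsup_{\ve,\ve'\to0}|P_\ve u_\ve-P_{\ve'}u_{\ve'}|_R\le C(1+k)^{2\ell}2^{-\kappa k/2}.
\]
Therefore $P_0\varphi:=\lim_{\ve\to0}P_\ve u_\ve$ exists. It is a bounded linear function of $\varphi$ by \eqref{Pbound} and \eqref{outside}. Let $X$ be the kernel of $\cN^\ell P_0$. If $\varphi\notin X$, then \eqref{criterion} holds, and so does \eqref{lowerbound}.

\medskip
\textbf{Step 5. The subspace $X$ is proper.} Suppose that $X$ contains every $\varphi$. By \eqref{wlower}, there are linear functionals $l_\ve$ of norm one on $(\cS,|\cdot|_R)$ such that $\cF_\ve(u):=l_\ve(\cN^\ell P_\ve u)$ satisfies $\cF_\ve(w_\ve)\ge1/2$. By \eqref{Pbound} and the Riesz theorem,
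\[
\cF_\ve(u)=\int_{\Omega_R}H_\ve\cdot\nabla u\quad\text{for all solutions $u$ in }\Omega_R,\qquad\|H_\ve\|_{L^2(\Omega_R)}\le C.
\]
Let $\psi_\ve\in H^1(\Omega)$, with $\psi_\ve=0$ on $\partial D$, solve the adjoint problem
\begin{equation}\label{adjoint}
\int_\Omega A^{ij}\partial_j\phi\cdot\partial_i\psi_\ve=\int_{\Omega_R}H_\ve\cdot\nabla\phi\qquad\text{for all }\phi\in H^1(\Omega),\ \phi|_{\partial D}=0.
\end{equation}
By the energy and Schauder estimates, $\psi_\ve$ is bounded in $C^{1,\gamma}(\Omega\setminus\Omega_{2R})$. Let $V=\Omega^0\setminus\overline{\Omega^0_{2R}}$. Along a sequence $\ve\to0$, $\psi_\ve$ converges in $C^1_{\rm loc}(V\cup\partial D)$ to a solution $\psi$ of the adjoint system in $V$, with $\psi=0$ on $\partial D$.

Let $\varphi\in C_c^\infty(\bR^n;\bR^N)$ be supported in a small neighbourhood of $\partial D$, and let $u_\ve$ solve \eqref{global} with these boundary values. We take $\phi=u_\ve-\varphi$ in \eqref{adjoint} and test the equation for $u_\ve$ with $\psi_\ve$. This gives
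\[
\cF_\ve(u_\ve)=-\int_\Omega A^{ij}\partial_j\varphi\cdot\partial_i\psi_\ve.
\]
The left side tends to zero because $\varphi|_{\partial D}\in X$. Hence the extension of $\psi$ by zero solves the adjoint system across $\partial D$. Solutions of elliptic systems with analytic coefficients are analytic, so $\psi$ vanishes in every component of $V$ that reaches $\partial D$. By convexity, every component does: a point that is not between the inclusions can be joined to $\partial D$ vertically, and any other point can first be moved along the gap away from the axis. Thus $\psi=0$ in $V$. By bounded convergence, $\|\psi_\ve\|_{H^1(\Omega_{3R}\setminus\Omega_{2R})}\to0$.

Subtracting a constant from $w_\ve$, we may assume that $\|w_\ve\|_{H^1(\Omega_{3R}\setminus\Omega_{2R})}\le C$. Let $\chi\in C_c^\infty(B_{3R})$ equal $1$ in $B_{2R}$. We take $\phi=\chi(x')w_\ve$, extended by zero, in \eqref{adjoint}, and test the equation for $w_\ve$ with $\chi\psi_\ve$. This gives
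\[
\cF_\ve(w_\ve)=\int_{\Omega_{3R}}\Big(A^{ij}\partial_j(\chi w_\ve)\cdot\partial_i\psi_\ve-A^{ij}\partial_jw_\ve\cdot\partial_i(\chi\psi_\ve)\Big).
\]
The integrand vanishes in $\Omega_{2R}$, so the integral tends to zero along our sequence. This contradicts $\cF_\ve(w_\ve)\ge1/2$ and proves (ii).
\end{proof}

\section{Proofs of Theorems \ref{symmetric} and \ref{nonsymmetric}}\label{sec5}

We again write $x$ for $x'$. We denote by $\nabla_S=(\nabla_1,\dots,\nabla_d)$ and $\Delta_S$ the gradient and the Laplacian on $\bS^{d-1}$. Recall that the first nonzero eigenvalue of $-\Delta_S$ is $d-1$, and that its eigenfunctions are the linear functions.

\begin{proof}[Proof of Theorem \ref{symmetric}]
\textbf{Step 1. Bounds for $\lambda_1$.} Define
\[
TY=-\Delta_SY-2b(\xi)^{-1}\xi_ib^{ij}\nabla_jY.
\]
Since $\Delta_S(\xi_jY)=\xi_j\Delta_SY+2\nabla_jY-(d-1)\xi_jY$, we have
\[
b(\xi)(T+d-1)Y=-\xi_ib^{ij}\Delta_S(\xi_jY).
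\]
Thus \eqref{eigen} is the equation $TY=\lambda Y$. Integration by parts and $(b^{ij})^T=b^{ji}$ show that the elliptic operator $T$ is self-adjoint for $\langle\cdot,\cdot\rangle$, and that $\langle(T+d-1)Y,Y\rangle=\cE(Y)$. It annihilates constants and commutes with the reflection $\xi\mapsto-\xi$. So the minimum in \eqref{lambda1} is attained at a smooth eigenfunction $Y_1$ that is either even or odd.

If $\cE(Y)=0$, then $\xi_1Y$ is constant, and so $Y=0$. Hence all eigenvalues of $T$ exceed $-(d-1)$.

For the upper bound, fix $c\in\bR^N\setminus\{0\}$. The functions $\xi_kc$, $1\le k\le d$, are odd, hence orthogonal to the constants. We have $\sum_k\xi_k^2=1$, $\sum_k\xi_k\nabla_S\xi_k=0$ and $\sum_k|\nabla_S\xi_k|^2=d-1$. Therefore
\begin{align*}
\sum_k\cE(\xi_kc)&=(b^{ij}c\cdot c)\int_{\bS^{d-1}}\big(\nabla_S\xi_i\cdot\nabla_S\xi_j+(d-1)\xi_i\xi_j\big)\\
&=2(d-1)\langle c,c\rangle=2(d-1)\sum_k\langle\xi_kc,\xi_kc\rangle.
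\end{align*}
So $\lambda_1\le d-1$. We have proved that $-(d-1)<\lambda_1\le d-1$. Consequently the larger root $z_1$ of $z(z+d)=\lambda_1$ satisfies
\[
-1<z_1\le\alpha_n<1.
\]

We also record that
\begin{equation}\label{parity}
\lambda_1>0\quad\text{if $Y_1$ is even}.
\end{equation}
Indeed, the functions $\xi_jY_1$ then have mean zero. Expanding them in spherical harmonics gives $\cE(Y_1)\ge(d-1)\langle Y_1,Y_1\rangle$, with equality only if they are all linear. In that case $\xi_1Y_1$ is a linear function vanishing on $\{\xi_1=0\}$. Then $Y_1$ is constant, which is excluded.

\medskip
\textbf{Step 2. The Fourier transform of a solution.} Let $\zeta=e^\tau\xi$ be the frequency variable. Multiplication by $|x|^2$ becomes $-\Delta_\zeta$. So for every tempered distribution $v$,
\begin{equation}\label{fourier}
\widehat{L_0v}=\zeta_ib^{ij}\Delta_\zeta(\zeta_j\hat v)=b(\xi)\big(\partial_\tau^2+d\,\partial_\tau-T\big)\hat v\qquad\text{in }\{\zeta\ne0\}.
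\end{equation}

Let $v\in\cS_z$ be nonconstant, with $-d/2<\re z<1$. We claim that $z$ is real, that $z\ge z_1$, and that $\nabla v$ contains no logarithm.

Since $\re z-1>-d$, every element of $\cS_z$ is tempered and lies in $W^{1,1}_{\rm loc}(\bR^d)$. By \eqref{weak}, $L_0v=0$ in the sense of distributions on $\bR^d$. The function $v$ is the sum of a compactly supported function and a smooth symbol, so $\hat v$ is smooth for $\zeta\ne0$. A power of $x\cdot\nabla-z$ annihilates $v$, and the Fourier transform turns this operator into $-(\partial_\tau+d+z)$. Hence
\[
\hat v=e^{-(d+z)\tau}\sum_{k=0}^m\tau^kV_k(\xi)\qquad\text{for }\zeta\ne0.
\]
This expression is not identically zero, for otherwise $v$ would be a polynomial of sublinear growth. So we may assume that $V_m\ne0$.

Put $\lambda=z(z+d)$. By \eqref{fourier}, $TV_m=\lambda V_m$. Thus $\lambda$ is real and $\lambda>-(d-1)$. Then $(z+d/2)^2>(d/2-1)^2$, so $z$ is real. If $m\ge1$, the coefficient of $\tau^{m-1}$ gives
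\[
(T-\lambda)V_{m-1}=-m(2z+d)V_m.
\]
This is impossible, because the range of $T-\lambda$ is orthogonal to its kernel and $2z+d\ne0$. Hence $m=0$, and the Fourier transform of $(x\cdot\nabla-z)v$ is supported at the origin. This function is therefore a polynomial of sublinear growth, that is, a constant. So $\nabla v$ is homogeneous of degree $z-1$.

If $z\ne0$, then $\lambda\ne0$ and $V_0$ is orthogonal to the constants. Hence $\lambda\ge\lambda_1$ and $z\ge z_1$. Suppose finally that $z=0<z_1$. Then $\lambda_1>0$, so $V_0$ is constant. Away from the origin, the Fourier transform of $\ln|x|$ is a nonzero multiple of $|\zeta|^{-d}$. It follows that $v=c\ln|x|+c'$ with $c\ne0$. But
\[
L_0(c\ln|x|)=\partial_i(x_jb^{ij}c)=\sum_ib^{ii}c\ne0
\]
by the Legendre condition. This contradiction proves the claim.

\medskip
\textbf{Step 3. A solution of degree $z_1$.} Consider $|\zeta|^{-d-z_1}Y_1(\zeta/|\zeta|)$. If $z_1\ne0$, its degree is not an integer, so it extends to a homogeneous distribution on $\bR^d$ \cite[Theorem 3.2.3]{H}. If $z_1=0$, then $Y_1$ is odd by \eqref{parity}, and the principal value is an odd homogeneous extension. In both cases the inverse Fourier transform $v$ is homogeneous of degree $z_1$ and smooth away from the origin \cite[Theorems 7.1.16 and 7.1.18]{H}. It is a function because $z_1>-d$, and it is nonconstant because $Y_1\ne0$.

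By \eqref{fourier}, $L_0v$ is a polynomial. It is homogeneous of degree $z_1\in(-1,1)$, and it is odd if $z_1=0$. Hence $L_0v=0$ and $v\in\cS_{z_1}$. Together with Step 2, this shows that $\alpha=z_1$ and $\ell=0$. Parts (i) and (ii) are proved.

\medskip
\textbf{Step 4. The example.} For the system in (iii) we have $b^{ij}=\delta_{ij}I+t\,e_i\otimes e_j$, and
\begin{gather*}
\cE(Y)=\int_{\bS^{d-1}}\big(|\nabla_SY|^2+(d-1)|Y|^2+t|\nabla_S(\xi\cdot Y)|^2\big),\\
\langle Y,Y\rangle=\int_{\bS^{d-1}}\big(|Y|^2+t(\xi\cdot Y)^2\big).
\end{gather*}
If $\int_{\bS^{d-1}}Y=0$, then
\begin{equation}\label{meanzero}
\cE(Y)\ge2(d-1)\int_{\bS^{d-1}}|Y|^2\ge\frac{2(d-1)}{1+t}\langle Y,Y\rangle.
\end{equation}
Equality holds for the odd function $Y=\xi$. So $\lambda_1+d-1\le2(d-1)/(1+t)$, with equality if $Y_1$ is odd.

If $Y_1$ is even, let $c$ be its mean. By orthogonality and \eqref{parity},
\[
\cE(Y_1-c)=(\lambda_1+d-1)\langle Y_1,Y_1\rangle+(d-1)\langle c,c\rangle\le(\lambda_1+d-1)\langle Y_1-c,Y_1-c\rangle.
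\]
Applying \eqref{meanzero} to $Y_1-c$, we get equality again. Thus $\lambda_1=(d-1)(1-t)/(1+t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nonsymmetric}]
(i) By definition $\alpha>-d/2$. Let $z$ be any nonreal number with $\re z>-d/2$. Then $\lambda=z(z+d)$ and $t=(d-1-\lambda)/(d-1+\lambda)$ are nonreal. Let $a=(1+td)^{-1/2}$, with the principal branch, so that $\re a>0$ and $\re\big(a(1+td)\big)>0$. For $u$ with values in $\bC^d\cong\bR^{2d}$, consider the system defined by the bilinear form
\[
\re\Big(a\,\nabla u\cdot(\nabla\phi)^*+at\,(\dv_{x'}u)(\dv_{x'}\phi)^*\Big),
\]
where $*$ denotes complex conjugation. If $P$ is a complex $d\times d$ matrix with traceless part $P^\circ$, then
\[
|P|^2+t|\tr P|^2=|P^\circ|^2+\frac{1+td}d|\tr P|^2.
\]
Hence the Legendre condition holds.

We use a radial field, as in De Giorgi's example \cite{DG}. For $v=|x|^{z-1}x$ on $\bR^d$,
\[
\dv(|x|^2\nabla v)+t\nabla(|x|^2\dv v)=\big(\lambda-(d-1)+t(\lambda+d-1)\big)v=0.
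\]
The corresponding real solution is a sum of two nonzero terms, homogeneous of degrees $z$ and $z^*$. Since $L_0$ preserves degrees, each term is a solution. Thus $\alpha\le\re z$, and the infimum is $-d/2$. The last assertion of (i) follows from Corollary \ref{cor} and Theorem \ref{lower}.

(ii), (iii) We have $A^{ij}P_j\cdot P_i=\sum_i|P_i|^2+(K-K^T)P_1\cdot P_2$, so the Legendre condition holds in both cases. In polar coordinates $(r,\vartheta)$,
\[
L_0=(r\partial_r)^2+2r\partial_r+\partial_\vartheta^2-2K\partial_\vartheta.
\]
The solutions in the Fourier mode $e^{ik\vartheta}$ are spanned by
\[
r^{-1\pm Z_k}c\,e^{ik\vartheta},\qquad c\in\bC^N,\quad Z_k=(1+k^2+2ikK)^{1/2},
\]
where the eigenvalues of $Z_k$ have positive real parts. Only the plus sign is admissible in \eqref{alpha}, and $k=0$ gives the constants.

If $K=t$, then $\re Z_k$ increases with $|k|$ and $\re Z_{\pm1}=\sqrt{1+\sqrt{1+t^2}}$. This gives $\alpha$ and $\ell=0$. We have $\alpha\ge1$ exactly when $t^2\ge8$, so Corollary \ref{cor} and Theorem \ref{lower} complete the proof of (ii).

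If $2K$ is the nilpotent Jordan block, the only eigenvalue of $Z_k$ is $\sqrt{1+k^2}$. Moreover, $Z_{\pm1}-\sqrt2$ is the product of $K$ and an invertible matrix commuting with $K$, so it is nilpotent of index $N$. Hence $\alpha=\sqrt2-1$ and $\ell=N-1$.
\end{proof}

\end{document}
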